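\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GI}{\mathrm{GI}}

\begin{document}

\title[Complexity of finite generation for Polish groups]{The complexity of topological finite generation for Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group is topologically finitely generated if it has a dense finitely generated subgroup. We prove that this property is Borel, which was open even for closed subgroups of $S_\infty$. The least number of topological generators can be found by a Borel function up to a factor of $2$. It cannot be found exactly: for each $d\ge 2$, the groups with $d$ topological generators form a complete analytic set. We then classify the isomorphism relation on the topologically finitely generated closed subgroups of $S_\infty$. It is universal analytic, and on the locally compact ones it is Borel equivalent to graph isomorphism.
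\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} $\rk G$ of a Polish group $G$ is the least size of a subset that generates a dense subgroup. We call $G$ \emph{finitely generated} if its rank is finite. A Polish group is \emph{non-archimedean} if it is isomorphic to a closed subgroup of $S_\infty$, the group of permutations of~$\omega$. It is \emph{procountable} if it is the inverse limit of a sequence of countable discrete groups with onto bonding maps. Isomorphism always means topological isomorphism.

Kechris, Nies and Tent \cite{KNT} proposed to study natural classes of non-archimedean groups in two steps: decide whether the class is Borel, and if it is, place its isomorphism relation in the hierarchy of Borel reducibility. For the finitely generated groups the first step has remained open; see the introduction of Gao, Nies and Paolini \cite{GNP}. The definition only shows that the class is analytic, because it asks for the existence of a tuple. In this paper we carry out both steps, the first of them for all Polish groups.

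Our starting point is the profinite case, treated by Nies \cite{Nies}. There a lemma of Gasch\"utz lifts generating tuples through the finite quotients. As a consequence, all presentations of a profinite group on $d$ generators lie in a single orbit of the automorphism group of the free profinite group \cite[Prop.\ 2.2]{Lubotzky}. Nies used this to show that isomorphism of finitely generated profinite groups is smooth. Gasch\"utz's lemma fails for infinite groups, but a weak form of the single orbit survives. If we pad the generating $d$-tuples of a Polish group with $d$ copies of the identity, they all have the same orbit \emph{closure} under $\Aut(F_{2d})$. We show that this closure can be described without knowing any generating tuple. This yields a Borel condition that lies between $\rk G\le d$ and $\rk G\le 2d$. So finite generation is Borel (Theorem~\ref{thm:Borel}).

Some loss in the number of generators is unavoidable. For each $d\ge2$, the condition $\rk G\le d$ is complete analytic, already for procountable groups (Theorem~\ref{thm:rank}). The construction loosely resembles the second method of \cite{Nies}, which is to store a combinatorial object in the commutators of a nilpotent group of class~$2$ and then complete.

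Isomorphism of profinite groups, and of locally compact non-archimedean groups, is Borel equivalent to graph isomorphism \cite{Nies,KNT}. Isomorphism of procountable groups is not classifiable by countable structures \cite{GNP}, and is in fact universal analytic by Dai, Deng, Shi, Wu and Yang \cite{Dai}. For profinite groups, finite generation brings the complexity down to smoothness. We show that for non-archimedean groups, and for the locally compact ones, it does not lower the complexity at all. For procountable groups it leaves the complexity at least that of graph isomorphism (Theorem~\ref{thm:iso}).

\section{Preliminaries}

\subsection{The Borel space of Polish groups}\label{ss:space}
For a Polish group $U$, let $\Sub(U)$ be the set of its closed subgroups with the Effros Borel structure. This is a standard Borel space, and the set $\{G\colon G\cap O\neq\emptyset\}$ is Borel for each open $O\sub U$. There are Borel maps $s_i\colon\Sub(U)\to U$ such that $\{s_i(G)\colon i\in\omega\}$ is a dense subset of $G$ for each $G$ \cite[12.13]{Kechris}. With $U=S_\infty$ we obtain the space of non-archimedean groups. With $U$ the isometry group of the Urysohn space we obtain the space of all Polish groups \cite{Uspenskij}.

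An inverse system of countable groups can be converted in a Borel way into a closed subgroup of $S_\infty$ isomorphic to its limit, using the regular representations \cite[Section 3]{GNP}. So a procountable group may be specified by such a system.

We write $\le_B$ for Borel reducibility of equivalence relations, and $\GI$ for isomorphism of countable graphs. An analytic equivalence relation is \emph{universal} if every analytic equivalence relation is Borel reducible to it.

\subsection{Nielsen transformations}
Let $F_n$ be the free group of rank $n$. Identifying $U^n$ with the set of homomorphisms $F_n\to U$, we let $\Aut(F_n)$ act on $U^n$. The resulting maps are called \emph{Nielsen transformations}. They form a countable group of homeomorphisms of $U^n$, and they do not change the subgroup generated by a tuple. For instance, one may permute the entries, or multiply an entry by a word in the other entries.

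Let $\bar 1$ denote the $d$-tuple $(1,\dots,1)$. If the $d$-tuples $\bar x$ and $\bar y$ generate the same abstract group, there are Nielsen transformations
\begin{equation}\label{eq:moves}
(\bar x,\bar 1)\mapsto(\bar x,\bar y)\mapsto(\bar 1,\bar y)\mapsto(\bar y,\bar 1).
\end{equation}
This observation is folklore. Kapovich and Weidmann \cite{KW} showed that $d-1$ trivial entries do not suffice in general. For procountable groups, (\ref{eq:moves}) can take the place of Gasch\"utz's lemma.

\begin{prop}\label{prop:procountable}
Let $G=\varprojlim_n G_n$ be procountable. If each $G_n$ is generated by $d$ elements, then $\rk G\le 2d$.
\end{prop}

\begin{proof}
By (\ref{eq:moves}), the tuples $(\bar x,\bar 1)$ such that $\bar x$ generates $G_n$ lie in a single $\Aut(F_{2d})$-orbit $\mathcal O_n$. The bonding map is equivariant and sends $\mathcal O_{n+1}$ into $\mathcal O_n$, so it sends $\mathcal O_{n+1}$ onto $\mathcal O_n$. Any element of $\varprojlim_n\mathcal O_n$ generates a dense subgroup of $G$.
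\end{proof}

\subsection{Mekler's groups and their completions}\label{ss:Mekler}
We say \emph{nil-2} for nilpotent of class at most $2$. Given an odd prime $p$ and a graph $A$ on $\omega$, Mekler \cite{Mekler} takes the free nil-2 group of exponent $p$ on generators $x_i$, and makes $x_i$ commute with $x_j$ whenever $i,j$ are adjacent. Nies completes this group to a profinite group in which $x_i\to1$, and shows that a suitable graph can be recovered from the completion. The outcome is as follows.

\begin{theorem}[\cite{Nies}, Thm.\ 7.1]\label{thm:Nies}
For each odd prime $p$, the relation $\GI$ is Borel reducible to isomorphism between countably based profinite nil-2 groups of exponent $p$.
\end{theorem}

\section{The finitely generated Polish groups form a Borel class}

\begin{theorem}\label{thm:Borel}
Let $U$ be a Polish group. For each $d\ge1$ there is a Borel set $\mathcal C_d\sub\Sub(U)$ such that
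\[ \rk G\le d\ \Rightarrow\ G\in\mathcal C_d\ \Rightarrow\ \rk G\le 2d. \]
In particular, the set $\bigcup_d\mathcal C_d$ of finitely generated closed subgroups of $U$ is Borel.
\end{theorem}

\begin{proof}
Fix a countable base $\mathcal B$ of $U$ and a complete compatible metric on $U^{2d}$. A \emph{box} is a finite product of members of $\mathcal B$.

\begin{definition}
Let $G\in\Sub(U)$.

(i) A box $B\sub U^d$ is \emph{rich} for $G$ if, whenever $O_1,\dots,O_k\in\mathcal B$ all meet $G$, there is $\bar y\in B\cap G^d$ such that the group $\la\bar y\ra$ meets each $O_i$.

(ii) A box $\Omega\sub U^{2d}$ is \emph{promising} for $G$ if
\[ \alpha(B\times V^d)\sub\Omega \]
for some Nielsen transformation $\alpha$, some box $B$ that is rich for $G$, and some $V\in\mathcal B$ containing $1$.
\end{definition}

The requirement on $\bar y$ in (i) is open, so it is enough to look for $\bar y$ among the tuples of points $s_i(G)$. Hence, for a fixed box $B$, the groups for which $B$ is rich form a Borel set. The inclusion in (ii) does not involve $G$, and there are only countably many choices of $\alpha$, $B$ and $V$. So the groups for which a fixed box $\Omega$ is promising also form a Borel set. Note that a promising box meets $G^{2d}$.

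A rich box is only required to contain approximate generating tuples, with no coherence between the approximations. The main point is that the $d$ extra entries make up for this, provided that a generating $d$-tuple exists somewhere in $G$.

\begin{lemma}\label{lem:orbit}
Suppose that $\bar x\in G^d$ generates a dense subgroup of $G$. Let $\mathcal O$ be the orbit of $(\bar x,\bar 1)$ under $\Aut(F_{2d})$. A box $\Omega$ is promising for $G$ if and only if it meets $\mathcal O$.
\end{lemma}

\begin{proof}
Suppose that $\alpha(\bar x,\bar 1)\in\Omega$. By continuity there is a box $B\times V^d$ containing $(\bar x,\bar 1)$ that is mapped into $\Omega$ by $\alpha$. The box $B$ is rich because it contains $\bar x$.

For the converse, since $\mathcal O$ is invariant, it suffices to show that $B\times V^d$ meets $\mathcal O$ whenever $B$ is rich and $1\in V$. The open sets $x_iV^{-1}$ meet $G$. So there are $\bar y\in B\cap G^d$ and words $w_1,\dots,w_d$ such that
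\[ v_i:=w_i(\bar y)^{-1}x_i\in V\qquad(1\le i\le d). \]
With the words fixed, this is an open condition on $\bar y$. As $\la\bar x\ra$ is dense in $G$, we may therefore assume that the entries of $\bar y$ belong to $\la\bar x\ra$. Now there are Nielsen transformations
\[ (\bar x,\bar 1)\mapsto(\bar x,\bar y)\mapsto(\bar v,\bar y)\mapsto(\bar y,\bar v), \]
and $(\bar y,\bar v)\in B\times V^d$.
\end{proof}

Let $\mathcal C_d$ consist of the groups $G$ satisfying the following two conditions.
\begin{itemize}
\item[(a)] Some box is promising for $G$.
\item[(b)] Whenever $\Omega$ is promising for $G$, $O\in\mathcal B$ meets $G$, and $n\in\omega$, there are a box $\Omega'$ that is promising for $G$ and a word $w\in F_{2d}$ such that
\[ \overline{\Omega'}\sub\Omega,\qquad \operatorname{diam}\Omega'<2^{-n},\qquad w(\Omega')\sub O. \]
\end{itemize}
All quantifiers range over countable sets, and the three displayed requirements do not involve $G$. So $\mathcal C_d$ is Borel.

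Suppose that $\rk G\le d$, and let $\mathcal O$ be as in Lemma~\ref{lem:orbit}. Then (a) holds by the lemma. Given $\Omega$, $O$ and $n$ as in (b), the lemma provides $\bar z\in\Omega\cap\mathcal O$. The tuple $\bar z$ generates a dense subgroup of $G$, so $w(\bar z)\in O$ for some word $w$. Any small enough box $\Omega'$ around $\bar z$ meets the three requirements, and it is promising by the lemma again. Thus $G\in\mathcal C_d$.

Now suppose that $G\in\mathcal C_d$. List the members of $\mathcal B$ that meet $G$ as $O_0,O_1,\dots$, allowing repetitions. By (a) and (b) we can choose promising boxes $\Omega_n$ and words $w_n$ such that
\[ \overline{\Omega_{n+1}}\sub\Omega_n,\qquad\operatorname{diam}\Omega_{n+1}<2^{-n},\qquad w_n(\Omega_{n+1})\sub O_n. \]
By completeness there is a point $\bar z$ lying in all the $\Omega_n$. Each $\Omega_n$ meets the closed set $G^{2d}$, so $\bar z\in G^{2d}$. Since $w_n(\bar z)\in O_n$ for each $n$, the group $\la\bar z\ra$ is dense in $G$.
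\end{proof}

For nontrivial $G$, let $r(G)$ be the least $d$ such that $G\in\mathcal C_d$, and let $r(G)=\infty$ if there is none. Then $r$ is a Borel function, and $r(G)\le\rk G\le 2r(G)$.

\section{Having $d$ topological generators is a complete analytic property}

\begin{theorem}\label{thm:rank}
Let $d\ge2$. The set of $G\in\Sub(S_\infty)$ with $\rk G\le d$ is complete analytic. Hardness holds already for procountable groups $\varprojlim_nG_n$ in which each $G_n$ is generated by $d$ elements.
\end{theorem}

By Proposition~\ref{prop:procountable} all these groups are finitely generated. The theorem shows that $2d$ cannot be replaced by $d$, either in that proposition or in Theorem~\ref{thm:Borel}.

\begin{proof}
The set is clearly analytic. The ill-founded trees $T\sub\omega^{<\omega}$ form a complete analytic set \cite[27.1]{Kechris}. By grafting finite branches of all lengths onto the root, we may assume that the $n$-th level $T_n$ of $T$ is nonempty for each $n$. We will define a group $G_T$ such that $\rk G_T\le d$ iff $T$ is ill-founded. We pass from the tree to a sequence of rings, then to a module, and finally to a group. Throughout, $k$ is the field with $11$ elements; it is chosen because it contains an element $\zeta$ of order $5$.

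\subsection*{The tree}
Let $A_n$ be the free abelian group on $T_n$, written multiplicatively. Deleting the last entry of a string induces a homomorphism $\pi\colon A_{n+1}\to A_n$. The \emph{degree} of an element of $A_n$ is the sum of its exponents; it is preserved by $\pi$. Let $B_n$ be the subgroup of elements of degree $0$, and let $X_n$ be the coset of elements of degree $1$. Then
\begin{equation}\label{eq:tree}
\varprojlim_nX_n\neq\emptyset\iff T\text{ is ill-founded}.
\end{equation}
Indeed, the initial segments of an infinite branch form an element of the inverse limit. Conversely, let $(\xi_n)$ be such an element. The root occurs in $\xi_0$, and each string occurring in $\xi_n$ has an immediate extension occurring in $\xi_{n+1}$. This yields an infinite branch. Inverse systems of cosets of this kind appear in Solecki \cite{Solecki}.

\subsection*{The acting group}
As in Subsection~\ref{ss:Mekler}, we store information in the commutators of a nil-2 group. To get by with finitely many generators we use a group of P.~Hall \cite{Hall}. Take the free nil-2 group on generators $x_i$, $i\in\ZZ$, and impose the relations $[x_i,x_j]=[x_{i+1},x_{j+1}]$. Its commutator subgroup $Z$ is free abelian on the elements $[x_0,x_m]$, $m\ge1$. Let $\Gamma$ be the semidirect product of this group with the infinite cyclic group generated by the shift $b\colon x_i\mapsto x_{i+1}$. Then $\Gamma$ is generated by $a=x_0$ and $b$, and $Z$ is central in $\Gamma$. The quotient $\Gamma/Z$ is the restricted wreath product $\ZZ\wr\ZZ$, so it has a bi-invariant linear order.

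\subsection*{The rings}
Let $I$ be the disjoint union of the groups $B_m$. It is countably infinite, so we can rename the free generators of $Z$ as $y_c,y'_c$, where $c\in I$. For $c\in B_m$ and $n\le m$, let $c|n$ be the image of $c$ in $B_n$. Define a quotient of a commutative group algebra by
\[ R_n=k[B_n\times Z]\big/\big(\,y_c+y'_c-c|n\ \colon\ c\in B_m,\ m\ge n\,\big). \]
The map $\pi$ and the identity of $Z$ induce a homomorphism $R_{n+1}\to R_n$. Each $c\in B_n$ equals $y_c+y'_c$ in $R_n$. So $kZ$ maps onto $R_n$, and hence so does $R_{n+1}$.

\begin{lemma}\label{lem:units}
$R_n$ is an integral domain, and its group of units is $k^\times\times B_n\times Z$.
\end{lemma}

\begin{proof}
The group $B_n$ is free abelian. So $kB_n$ is a ring of Laurent polynomials, which is a unique factorisation domain with units $k^\times\times B_n$. Consider the polynomial ring over $kB_n$ in the variables $y_c$ ($c\in I$) and $y'_c$ ($c\in B_m$, $m<n$). It is again a unique factorisation domain. One obtains $R_n$ from it by inverting these variables, and also the elements $c|n-y_c$ ($c\in B_m$, $m\ge n$), which represent the remaining $y'_c$. The inverted elements are pairwise non-associate primes. The description of the units follows.
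\end{proof}

\subsection*{The module}
Let
\[ L_n=R_n\otimes_{kB_n}kX_n,\qquad N_n=k\Gamma\otimes_{kZ}L_n, \]
where $kX_n$ is the span of $X_n$ in $kA_n$. The $R_n$-module $L_n$ is free of rank $1$, with any $\xi\in X_n$ as a basis. By Lemma~\ref{lem:units}, its generators are the elements $\lambda z\xi$ with $\lambda\in k^\times$, $z\in Z$ and $\xi\in X_n$, and this expression is unique. The map $\pi$ induces onto maps $L_{n+1}\to L_n$, and hence onto maps of left $k\Gamma$-modules $N_{n+1}\to N_n$. Let $N=\varprojlim_nN_n$, where each $N_n$ is discrete.

\begin{lemma}\label{lem:cyclic}
Each $N_n$ is a cyclic $k\Gamma$-module. The module $N$ has a dense cyclic submodule if and only if $T$ is ill-founded.
\end{lemma}

\begin{proof}
Since $Z$ is central, $\Lambda_n=k\Gamma\otimes_{kZ}R_n$ is a ring. It is a quotient of $k\Gamma$, and $N_n$ is a free $\Lambda_n$-module with basis $1\otimes\xi$, for any $\xi\in X_n$. In particular $N_n$ is cyclic. An element $\mu(1\otimes\xi)$ generates $N_n$ iff $\nu\mu=1$ for some $\nu\in\Lambda_n$.

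We determine these $\mu$ by Higman's argument \cite{Higman}. As an $R_n$-module, $\Lambda_n$ is free on a transversal of $Z$ in $\Gamma$. So each element has a support, which is a finite subset of the ordered group $\Gamma/Z$. Since $R_n$ is a domain, the largest element in the support of $\nu\mu$ is the product of the largest elements in the supports of $\nu$ and $\mu$. The same holds for the smallest elements. So $\nu\mu=1$ forces both supports to be singletons. Thus $\mu=\gamma\otimes u$, where $\gamma\in\Gamma$ and $u$ is a unit of $R_n$.

Consequently the generators of $N_n$ are the elements $\lambda\gamma\otimes\xi$ with $\lambda\in k^\times$, $\gamma\in\Gamma$ and $\xi\in X_n$. By the uniqueness noted above, such a generator determines $\xi$. The bonding map sends it to $\lambda\gamma\otimes\pi(\xi)$.

An element of $N$ generates a dense submodule iff its image in each $N_n$ is a generator. Such an element therefore yields a member of $\varprojlim_nX_n$. Conversely, a member $(\xi_n)$ yields the element $(1\otimes\xi_n)_n$. Now apply (\ref{eq:tree}).
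\end{proof}

\subsection*{The group}
Let $Q$ be the free product of the free group on $t_1,\dots,t_{d-1}$ and a cyclic group $\la s\ra$ of order $5$. We represent $Q$ by invertible $5\times5$ matrices over $k\Gamma$. Write $E_{ij}$ for the matrix units, and let $\Pi$ be the permutation matrix of a $5$-cycle. Send $t_i$ to the identity for $i>1$, and let
\begin{align*}
s&\mapsto\operatorname{diag}(1,\zeta,\zeta^2,\zeta^3,\zeta^4),\\
t_1&\mapsto\Pi\,(1+aE_{12}+a^{-1}E_{13}+bE_{14}+b^{-1}E_{15}).
\end{align*}
The induced map $kQ\to M_5(k\Gamma)$ is onto. For, its image contains the $E_{ii}$, which are polynomials in the matrix of $s$. So it contains each entry of the matrix of $t_1$, placed in its own position. The five nonzero entries of $\Pi$ are among these and generate all the $E_{ij}$. The other four nonzero entries are $a^{\pm1}$ and $b^{\pm1}$.

Thus $Q$ acts on the columns $N_n^5$ and $N^5$. With $Q$ discrete, let
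\[ G_T=N^5\rtimes Q=\varprojlim_n\,(N_n^5\rtimes Q). \]

\begin{lemma}\label{lem:gen}
Let $M$ be $N$ or one of the $N_n$. Then $\rk(M^5\rtimes Q)\le d$ if and only if $M$ has a dense cyclic submodule.
\end{lemma}

\begin{proof}
Consider a tuple of the form
\begin{equation}\label{eq:tuple}
(m_1t_1,\dots,m_{d-1}t_{d-1},\,ms^j),\qquad m_i,m\in M^5,\quad 0<j<5,
\end{equation}
and let $H$ be the subgroup it generates. The kernel of the corresponding map $F_d\to Q$ is the normal closure of the fifth power of the last free generator. So $H\cap M^5$ is the normal closure in $H$ of
\[ (ms^j)^5=(1+s+\dots+s^4)\,m=5E_{11}m. \]
As $H$ maps onto $Q$ and $k$ is a prime field, this is the $kQ$-submodule generated by $E_{11}m$. It equals $(k\Gamma\, m')^5$, where $m'$ is the first entry of the column $m$. Since $M^5$ is open, $H$ is dense iff $k\Gamma\,m'$ is dense in $M$. This proves the implication from right to left.

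Conversely, a $d$-tuple generating a dense subgroup induces an epimorphism $F_d\to Q$. Grushko's theorem \cite[Ch.\ III]{LS} states that an epimorphism from a finitely generated free group onto a free product $Q_1*Q_2$ is the free product of epimorphisms onto $Q_1$ and $Q_2$, for a suitable free decomposition of its domain. In our case the two factors of $F_d$ must have ranks $d-1$ and $1$. The first is mapped isomorphically onto $\la t_1,\dots,t_{d-1}\ra$, because free groups of finite rank are Hopfian. So a Nielsen transformation puts the tuple into the form (\ref{eq:tuple}), and the first paragraph applies.
\end{proof}

By Lemmas~\ref{lem:cyclic} and~\ref{lem:gen}, each group $N_n^5\rtimes Q$ is generated by $d$ elements, and $\rk G_T\le d$ iff $T$ is ill-founded. The multiplication tables and bonding maps of the inverse system are arithmetical in $T$, uniformly. So the map $T\mapsto G_T$ is Borel by Subsection~\ref{ss:space}.
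\end{proof}

\section{Complexity of isomorphism between finitely generated non-archimedean groups}

By Theorem~\ref{thm:Borel}, the finitely generated non-archimedean groups form a standard Borel space. Isomorphism is an analytic equivalence relation on it. Besides Theorem~\ref{thm:Nies} we use two known results. Isomorphism of procountable groups is universal analytic \cite{Dai}. The locally compact members of $\Sub(S_\infty)$ form a Borel set, on which isomorphism is Borel reducible to $\GI$ \cite{KNT}.

\begin{theorem}\label{thm:iso}\mbox{}
\begin{itemize}
\item[(i)] Isomorphism of finitely generated non-archimedean groups is universal analytic.
\item[(ii)] Its restriction to the locally compact groups is Borel equivalent to $\GI$.
\item[(iii)] $\GI$ is Borel reducible to its restriction to the procountable groups.
\end{itemize}
The reductions can be chosen to produce groups of rank at most $2$ in (i) and (ii), and of rank at most $3$ in (iii).
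\end{theorem}

\begin{proof}
(i) and (ii). We use unrestricted wreath products, as in the embedding theorem of Neumann and Neumann \cite{NN}. For $H\le S_\infty$ closed, let $W(H)=H^\ZZ\rtimes\la t\ra$. Here $H^\ZZ$ is open and carries the product topology, and $(tgt^{-1})(i)=g(i-1)$. The group $W(H)$ is naturally a closed group of permutations of $\ZZ\times\omega$, and the map $H\mapsto W(H)$ is Borel.

Choose $f\in H^\ZZ$ in which each finite string over a countable dense subset of $H$ occurs as a block. The shifts of $f$ are dense in $H^\ZZ$, so $f$ and $t$ generate a dense subgroup of $W(H)$.

Clearly $H\cong K$ implies $W(H)\cong W(K)$. For the converse, note that an open normal subgroup of $W(H)$ contains some coordinate copy of $H$, hence all of them, hence $H^\ZZ$. So $H^\ZZ$ is the least open normal subgroup. An isomorphism $W(H)\to W(K)$ therefore maps $H^\ZZ$ onto $K^\ZZ$, and maps $t$ to $(ft)^{\pm1}$ for some $f\in K^\ZZ$. Solving $g(i)g(i-1)^{-1}=f(i)$ recursively, we obtain $g\in K^\ZZ$ with $ft=gtg^{-1}$. So the centraliser of $t$ in $H^\ZZ$ is isomorphic to the centraliser of $t$ in $K^\ZZ$. These centralisers consist of the constant functions, whence $H\cong K$.

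Applying $W$ to procountable groups gives (i). If $H$ is profinite, then $W(H)$ is locally compact. Together with Theorem~\ref{thm:Nies} and the upper bound quoted above, this gives (ii).

\medskip

(iii). Fix an odd prime $p$, and let $P$ be a countably based profinite nil-2 group of exponent $p$. Write $P'$ for the closure of its commutator subgroup. By Theorem~\ref{thm:Nies}, it suffices to associate to $P$, in a Borel way, a procountable group $\Phi(P)$ of rank at most $3$ such that $P_1\cong P_2$ iff $\Phi(P_1)\cong\Phi(P_2)$.

Let $K$ be the group of functions $f\colon\ZZ\to P$ such that $f(i)\to1$ as $|i|\to\infty$, and $\prod_if(i)=1$ in $P/P'$. Give it the topology of uniform convergence. Let $S$ be the discrete group of permutations of $\ZZ$ generated by the shift and the transposition $(0\ 1)$. It contains all permutations of finite support, and these are its only elements of finite order. Define
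\[ \Phi(P)=K\rtimes S, \]
where $S$ permutes the coordinates. If $P$ is the inverse limit of a surjective system of finite groups $P_n$, then $\Phi(P)$ is the inverse limit of the surjective system of countable groups $\Phi(P_n)$. So $\Phi(P)$ is procountable and $\Phi$ is Borel. Isomorphic profinite groups clearly have isomorphic images.

For $g\in P$ and $i\neq j$, let $e_{ij}(g)\in K$ have value $g$ at $i$, value $g^{-1}$ at $j$, and value $1$ elsewhere. Let $D_{ij}$ be the compact group of all $f\in K$ supported on $\{i,j\}$. The element $e_{ij}(g)e_{ij}(h)e_{ij}(hg)^{-1}$ has value $ghg^{-1}h^{-1}$ at $i$ and is trivial elsewhere. It follows that the $e_{ij}(g)$, $g\in P$, generate a dense subgroup of $D_{ij}$. The $D_{ij}$ generate the group of finitely supported elements of $K$, which is dense in $K$.

\medskip\noindent\emph{The rank of $\Phi(P)$ is at most $3$.}
Choose a sequence $g_n\to1$ generating a dense subgroup of $P$ (see \cite[Section 2]{Nies}). Define $f\in K$ by $f(3n)=g_n$ and $f(3n+1)=g_n^{-1}$ for $n\ge0$, with all other values trivial. Let $H$ be the closed subgroup generated by $f$ and $S$. For $\tau=(3n\ \ 3n+2)$ we have $f\,\tau f^{-1}\tau=e_{3n,3n+2}(g_n)$. Conjugating by $S$, we see that each $g_n$ lies in the closed set
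\[ Y=\{g\in P\colon e_{ij}(g)\in H\text{ for all }i\neq j\}. \]
For distinct $i,j,l$ we have
\[ e_{ij}(g^{-1})=e_{ji}(g),\qquad e_{ij}(gh)=e_{il}(g)\,e_{ij}(h)\,e_{lj}(g). \]
So $Y$ is a subgroup, and hence $Y=P$. Thus $H=\Phi(P)$.

\medskip\noindent\emph{The group $P$ can be recovered from $\Phi(P)$.}
Each nontrivial normal subgroup of $S$ contains all even permutations of finite support. So $K$ is the largest normal subgroup of $\Phi(P)$ of odd exponent.

In $S=\Phi(P)/K$, the transpositions are exactly the involutions $\tau$ whose product with each conjugate of $\tau$ has order at most $3$. Indeed, any other involution has, up to renaming points, the form $(1\ 2)(3\ 4)\rho$, where $\rho$ fixes $1,\dots,5$. Its product with the conjugate $(2\ 3)(4\ 5)\rho$ is a $5$-cycle.

For an involution $\sigma\in\Phi(P)$, let $D(\sigma)$ be the closed subgroup generated by the commutators $[f,\sigma]$, $f\in K$. It is normal in $K$. For $\tau=(i\ j)\in S$ we have $[f,\tau]=e_{ij}(f(i)^{-1}f(j))$, so $D(\tau)=D_{ij}$. If $\sigma$ is any involution with image $\tau$ in $S$, then $\sigma\tau\in K$ has odd order. So $\sigma$ is conjugate to $\tau$ by a power of $\sigma\tau$, and $D(\sigma)=D_{ij}$ as well.

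Now take any two involutions $\sigma,\sigma'\in\Phi(P)$ whose images in $S$ are non-commuting transpositions. These images are $(i\ j)$ and $(j\ l)$ for some distinct $i,j,l$. Evaluation at $i$ maps $D_{ij}$ continuously onto $P$, with kernel $D_{ij}\cap D_{jl}$. Hence
\[ P\cong D(\sigma)\big/\big(D(\sigma)\cap D(\sigma')\big). \]
The right-hand side has been described purely in terms of the topological group $\Phi(P)$, as required.
\end{proof}

We do not know whether isomorphism of finitely generated procountable groups is universal analytic. Nor do we know whether the factor $2$ in Theorem~\ref{thm:Borel} is optimal.

\end{document}
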